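\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\uD}{\underline{D}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uT}{\underline{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\red}{\mathrm{red}}
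\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Rea}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[A power saving for maximality of Galois actions]{A power saving in the maximality conjecture for Galois actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Galois representations $\rho_\ell$ on the $\ell$-adic cohomology of a proper smooth variety over a finitely generated field of characteristic zero. Larsen conjectured that for all large $\ell$ the image of $\rho_\ell$ is, in a suitable sense, a hyperspecial maximal compact subgroup of its Zariski closure, and he proved this for a set of primes of density one. Over number fields, Hui and Larsen showed that the conjecture is equivalent to a condition $(\ast)$ on commutants. We prove, with no hypothesis on the variety, that at most $O(x^\theta)$ primes $\ell\le x$ are exceptions, where $\Rea s>\theta$ is any half-plane free of zeros of Dedekind zeta functions. The recently established zero-free half-plane gives $O(x^{7/8})$, and the generalized Riemann hypothesis gives $O(x^{1/2})$.
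\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The maximality conjecture}
Serre proved in \cite{Se72} that the Galois group of a number field acts on the $\ell$-adic Tate module of an elliptic curve without complex multiplication through the whole of $\GL_2(\Z_\ell)$, apart from finitely many exceptional primes $\ell$. This paper is about the number of exceptional primes when the curve is replaced by an arbitrary variety.

Let $K$ be a field finitely generated over $\Q$, let $X$ be a proper smooth variety over $K$, and fix $i\ge0$. The action of $\Gal_K$ on $H^i(X_{\overline K},\Q_\ell)$ gives a system
\begin{equation}\label{system}
\{\rho_\ell\colon\Gal_K\to\GL_n(\Q_\ell)\}_\ell.
\end{equation}
Write $\Gamma_\ell$ for the image of $\rho_\ell$ and $\bG_\ell$ for its Zariski closure. The quotients of $\bG_\ell^\circ$ by its unipotent radical and by its radical are denoted $\bG_\ell^{\red}$ and $\bG_\ell^{\sss}$, and $\bG_\ell^{\scn}$ is the simply connected cover of the latter. Projecting $\Gamma_\ell\cap\bG_\ell^\circ(\Q_\ell)$ to $\bG_\ell^{\sss}(\Q_\ell)$ gives a group $\Gamma_\ell^{\sss}$, whose preimage in $\bG_\ell^{\scn}(\Q_\ell)$ is a compact group $\Gamma_\ell^{\scn}$.

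\begin{conj}[Larsen \cite{La95}; see {\cite[Conjecture 1.1]{HL20}}]\label{conj}
For all but finitely many $\ell$, the group $\Gamma_\ell^{\scn}$ is a hyperspecial maximal compact subgroup of $\bG_\ell^{\scn}(\Q_\ell)$.
\end{conj}

The conjecture is known for abelian varieties, by Wintenberger \cite{Wi02} and Hui--Larsen \cite{HL20}, and for systems of type A \cite{HL16}. For hyperk\"ahler varieties it is due to Hui--Larsen \cite{HL20} in degree two and to Tang--Zou \cite{TZ26} in all degrees.

Two results concern a general $X$. The first is the main theorem of Hui and Larsen \cite[Theorem 1.2]{HL20}. Let $\rho_\ell^{\sss}$ be the semisimplification of $\rho_\ell$ and $\bar\rho_\ell^{\sss}$ its semisimplified reduction. If $K$ is a number field and the $\bG_\ell$ are connected, then a sufficiently large prime $\ell$ satisfies the conclusion of Conjecture~\ref{conj} exactly when
\begin{equation}\tag{$\ast$}
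\dim_{\Q_\ell}\End(\rho_\ell^{\sss})=\dim_{\F_\ell}\End(\bar\rho_\ell^{\sss}).
\end{equation}
For abelian varieties $(\ast)$ comes from the theorems of Faltings, for which there is no general substitute. The second result is Larsen's theorem \cite[Theorem 3.17]{La95} that the conclusion holds on a set of primes of Dirichlet density one. It is valid for abstract compatible systems, and it underlies the density one theorems on residual irreducibility of Patrikis--Snowden--Wiles \cite{PSW18} and B\"ockle--Hui \cite{BH26}. These results give no rate at which the proportion of exceptional primes tends to zero, and we know of no earlier rate for a general $X$, even under the generalized Riemann hypothesis (GRH).

\subsection{Main results}
Call $\theta\in[1/2,1)$ \emph{admissible} if no Dedekind zeta function has a zero with $\Rea s>\theta$. Thus GRH says that $1/2$ is admissible. The existence of an admissible number is recent. After OpenAI \cite{OA26} obtained a zero-free half-plane for Dirichlet $L$-functions, Cureton and Thorner showed that $31/32$ is admissible (see the introduction of \cite{Li26}). We quote the following sharper statement from a preprint of Liu.

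\begin{thm}[{\cite[Theorem 17.1]{Li26}}]\label{liu}
For every number field $E$, the function $\zeta_E(s)$ has no zero with $\Rea s>0.8749$. In particular, $7/8$ is admissible.
\end{thm}

Our main theorem removes the hypothesis $(\ast)$ outside a set of primes whose size is bounded by a power of $x$, with an exponent independent of $X$, $K$ and $i$.

\begin{thm}\label{main}
Let $X$ be a proper smooth variety over a field $K$ finitely generated over $\Q$, let $i\ge 0$, and let $\theta$ be admissible. For all but $O(x^\theta)$ primes $\ell\le x$, the group $\Gamma_\ell^{\scn}$ is a hyperspecial maximal compact subgroup of $\bG_\ell^{\scn}(\Q_\ell)$ and $\bG_\ell^{\red}$ is unramified. In particular, the number of exceptions is $O(x^{7/8})$, and under GRH it is $O(x^{1/2})$.
\end{thm}

\begin{cor}\label{star}
Suppose in addition that $K$ is a number field and that the $\bG_\ell$ are connected. For all but $O(x^\theta)$ primes $\ell\le x$, the following assertions hold.
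\begin{enumerate}[(i)]
\item Condition $(\ast)$ is satisfied.
\item The irreducible constituents of $\rho_\ell^{\sss}\otimes\overline\Q_\ell$ have irreducible reductions, and non-isomorphic constituents have non-isomorphic reductions.
\end{enumerate}
\end{cor}

\begin{remark}
We do not prove Conjecture~\ref{conj}, which asks for $O(1)$ in place of $O(x^\theta)$. Our bound comes from the error term in the Chebotarev density theorem, so the method does not reach below the exponent $1/2$. The implied constants depend on the system \eqref{system} and on $\theta$, and we do not claim that they are effective. Theorem~\ref{liu} is used only to supply a value of $\theta$. A proof of GRH is claimed in the preprint \cite{ERH26}; we have not checked it and do not use it.
\end{remark}

\subsection{Ingredients and plan of the paper}
We replace the commutants in $(\ast)$ by an invariant that can be read off from Frobenius polynomials. The \emph{type} of a torus $\uT$ over $\F_\ell$ is the characteristic polynomial of Frobenius on $X^*(\uT)$. For a reductive group $\uG$ over $\F_\ell$, let $\sC(\uG)$ be the set of types of its maximal tori. For a reductive group $\bG$ over $\Q_\ell$, put
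$$\sC(\bG):=\bigl\{\det\bigl(t-g\mid X^*(\bT)\bigr)\bigr\},$$
where $\bT$ runs over all maximal tori of $\bG$, ramified or not, and $g$ over all lifts of Frobenius to $\Gal_{\Q_\ell}$. The first ingredient is group theoretic.

\begin{thm}\label{group}
Let $\bG\subset\GL_{n,\Q_\ell}$ and $\uG\subset\GL_{n,\F_\ell}$ be connected reductive groups, $\Gamma$ a closed subgroup of $\bG(\Q_\ell)\cap\GL_n(\Z_\ell)$, and $G\subset\GL_n(\F_\ell)$ the image of its semisimplified reduction. Assume the following.
\begin{enumerate}[(a)]
\item The groups $\bG$ and $\uG$ have the same formal character $R$ (see \S\ref{formal}).
\item They have the same semisimple rank.
\item The group $G$ is a subgroup of $\uG(\F_\ell)$ of index at most $k$.
\end{enumerate}
If $\ell$ is large enough in terms of $n$, $R$ and $k$, then $\sC(\uG)\subset\sC(\bG)$, with equality if and only if $\Gamma^{\scn}$ is a hyperspecial maximal compact subgroup of $\bG^{\scn}(\Q_\ell)$. In the case of equality, $\bG$ is unramified.
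\end{thm}

Over a number field, the hypotheses are satisfied by $\bG_\ell^{\red}$ and by Hui's algebraic envelope $\uG_\ell$ of the image of $\bar\rho_\ell^{\sss}$ (see \S\ref{envelope}). The second ingredient controls the types as $\ell$ varies.

\begin{thm}\label{types}
Let $K$ be a number field and $\theta$ admissible. After $K$ is replaced by a finite extension, there exist a finite Galois extension $L/\Q$ and a set of polynomials $\sC_\tau$ for each conjugacy class $\tau$ of $\Gal(L/\Q)$ with the following properties. For all large $\ell$,
\begin{equation}\label{sandwich}
\sC(\uG_\ell)\subset\sC(\bG_\ell^{\red})\subset\sC_{\Fr_\ell},
\end{equation}
and both inclusions are equalities for all but $O(x^\theta)$ primes $\ell\le x$.
\end{thm}

By Lemma~\ref{springer} and Proposition~\ref{local}(i) below, it follows that $\dim\bG_\ell^{\red}$ depends only on the class $\Fr_\ell$ in $\Gal(L/\Q)$, with $O(x^\theta)$ exceptions. Larsen and Pink \cite{LP92} proved this on a set of density one.

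Here is the idea in a simple case. Suppose that $\bG_\ell=\GSp_4$ for all $\ell$, and that $\uG_\ell^{\der}$ is always either $\Sp_4$ or its subgroup $\SL_2\times\SL_2$. If $\alpha,\bar\alpha,\beta,\bar\beta$ are the Frobenius eigenvalues at a place $v$ of $K$, then $\delta_v=(\alpha+\bar\alpha-\beta-\bar\beta)^2$ is an integer. It is a square modulo $\ell$ for about half of the places $v$ in the first case, and for all of them in the second. Let $\ell$ be of size $x$, and let $V$ be at least a large power of $x$. Average the Legendre symbol $(\delta_v/\ell)$ over the places of norm about $V$. By the Chebotarev theorem over $K$, the square of this average is, up to $O(1/x)$, the indicator function of the exceptional primes. Now expand the square and apply the Chebotarev theorem over $\Q$ to the sum over $\ell$. The proportion of exceptional primes of size $x$ comes out as
$$J(V)+O(x^{\theta-1}\log V),$$
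where $J(V)$ is the probability that $\delta_v\delta_{v'}$ is a non-zero square. We never estimate $J(V)$. It is enough that it does not depend on $x$, for then the proportions at $x$ and at $x^2$ differ by $O(x^{\theta-1}\log x)$. Since the proportions tend to zero, summing these differences gives the bound.

Several of the tools are borrowed. Frobenius tori are due to Serre \cite{Se81a}. Regular elements, and the comparison of Weyl groups through characteristic polynomials, come from Larsen and Pink \cite{LP92}. The idea of detecting maximality by the tori that survive reduction is Larsen's \cite{La95}, and the passage from equal dimensions to maximality follows \cite{HL20}. The new step is the double average, together with the comparison of scales that turns density zero into a power saving.

Section 2 collects facts about tori and a lemma on profinite groups. Section 3 proves Theorem~\ref{group}. Section 4 proves Theorems~\ref{types} and~\ref{main} and Corollary~\ref{star}.

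\medskip
\begin{center}\textbf{Conventions}\end{center}

As in \cite{HL20}, underlined letters denote algebraic groups over finite fields, and bold letters denote algebraic groups in characteristic zero (or over a general field in \S\ref{formal}). Reductive groups are connected, ranks are absolute, and a maximal torus of a group over $F$ is defined over $F$ unless we say otherwise. The notation $\Gamma^{\sss}$, $\Gamma^{\scn}$ is used for any compact $\Gamma\subset\bG(\Q_\ell)$. For a reductive group we identify $\bG^{\scn}$ with the simply connected cover of the derived group $\bG^{\der}$. A reductive group over $\Q_\ell$ is \emph{unramified} if it is quasi-split and splits over an unramified extension; equivalently, it extends to a reductive group scheme over $\Z_\ell$. The Frobenius automorphism of $\overline\F_\ell/\F_\ell$ is $\sigma$. For a number field $E$, the absolute value of the discriminant is $d_E$, and $q_v$ is the norm of a finite place $v$.

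\section{Preliminaries from group theory}

\subsection{Formal characters and regular polynomials}\label{formal}
Let $F$ be a perfect field and $R\subset\Z^n$ a subgroup with $\Z^n/R$ free of rank $r$. A reductive group $\bG\subset\GL_{n,F}$ \emph{has formal character $R$} if the weights $\chi_1,\dots,\chi_n$ of a maximal torus $\bT$ over $\overline F$ can be numbered so that $R$ is the kernel of the surjection
$$\Z^n\to X^*(\bT),\qquad a\mapsto\chi^a:=\textstyle\prod_j\chi_j^{a_j}.$$
We always number the weights in this way. Fix an integer $m\ge1$ such that $R$ is generated by its intersection with $I:=\Z^n\cap[-m,m]^n$.

Let $P\in F[t]$ be monic of degree $n$, with non-zero roots $\alpha_1,\dots,\alpha_n\in\overline F$, and put
$$I(P):=\{a\in I\mid\alpha^a=1\}.$$
We call $P$ \emph{regular} if $I(P)=R\cap I$ for some numbering of the roots. The cardinality of $I(P)$ does not depend on the numbering. So if $I(P)\supset R\cap I$ for a given numbering, then $P$ is regular if and only if equality holds for that numbering.

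Let $\Lambda(P)$ be the abelian group with one generator $[\alpha]$ for each distinct root of $P$, and with relations $\sum_j a_j[\alpha_j]=0$ for $a\in I(P)$. The group $\Gal_F$ acts on $\Lambda(P)$ by permuting the generators. If $P$ is regular, then $\Lambda(P)\cong\Z^n/R$, and we put
$$c(g,P):=\det\bigl(t-g\mid\Lambda(P)\bigr)\qquad(g\in\Gal_F).$$
This polynomial lies in the finite set $\sC$ of products of cyclotomic polynomials of total degree $r$. A matrix is called regular if its characteristic polynomial is.

\begin{lem}\label{regular}
Let $\bG\subset\GL_{n,F}$ be reductive with formal character $R$, and let $\gamma\in\bG(F)$ have characteristic polynomial $P$.
\begin{enumerate}[(i)]
\item If $\gamma$ lies in a maximal torus, it is regular if and only if $\chi^a(\gamma)\ne1$ for all $a\in I\setminus R$.
\item If $\gamma$ is regular, it lies in a unique maximal torus $\bT_\gamma$, and $X^*(\bT_\gamma)\cong\Lambda(P)$ as $\Gal_F$-modules.
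\item Let $F=\Q_\ell$ and $\gamma\in\GL_n(\Z_\ell)$. The reduction $\bar P\in\F_\ell[t]$ is regular if and only if $P$ is regular and $\alpha^a-1$ is a unit for all $a\in I\setminus I(P)$. In that case the splitting field of $P$ is unramified, and $c(g,P)=c(\sigma,\bar P)$ for every lift $g$ of $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\overline F$, choose a maximal torus $\bT$ containing the semisimple part $\gamma_s$ of $\gamma$, and put $\alpha_j=\chi_j(\gamma_s)$. Then $I(P)\supset R\cap I$, which gives (i).

Every root of $\bG$ is a non-trivial character of the form $\chi_j\chi_{j'}^{-1}$. So if $\gamma$ is regular, no root is trivial on $\gamma_s$, and $\bT$ is the identity component of the centralizer of $\gamma_s$. This identity component is defined over $F$ and contains $\gamma$ \cite[11.12]{Bo91}. The isomorphism $\chi_j\mapsto[\alpha_j]$ is equivariant because $(g\chi_j)(\gamma)=g(\alpha_j)$. This proves (ii).

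In (iii) we have $I(\bar P)\supset I(P)\supset R\cap I$, and $\bar P$ is regular exactly when both inclusions are equalities. Distinct roots then have distinct reductions. Hence inertia fixes the roots, and reduction is an equivariant isomorphism $\Lambda(P)\to\Lambda(\bar P)$.
\end{proof}

\subsection{Tori over finite fields}\label{finite}
Let $\ell\ge5$. We use two standard facts.
\begin{enumerate}
\item[(F1)] A connected group $\uH$ of dimension $d$ over $\F_\ell$ satisfies $(\ell-1)^d\le|\uH(\F_\ell)|\le(\ell+1)^d$ \cite[Lemma 3.5]{No87}.
\item[(F2)] If $\uH$ is semisimple and simply connected, then $\uH(\F_\ell)$ is perfect and generated by elements of $\ell$-power order. In particular it has no proper subgroup of index less than $\ell$. Its center has order at most $2^{\rank\uH}$, and the quotient by the center is a product of non-abelian simple groups, which determine $\uH$ up to isomorphism \cite[\S2.2]{GLS98}.
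\end{enumerate}

Let $\uG$ be reductive of rank $r$ over $\F_\ell$. Fix a maximal torus $\uT_0$ with Weyl group $W$, and let $\phi$ be the action of $\sigma$ on $X^*(\uT_0)$. The $\uG(\F_\ell)$-conjugacy classes of maximal tori correspond to the orbits of $W$ acting by conjugation on the coset $W\phi$. If $\uT$ corresponds to the orbit $O$, then $\sigma$ acts on $X^*(\uT)$ as an element of $O$, and $\uT(\F_\ell)$ has index $|W|/|O|$ in the normalizer of $\uT$ in $\uG(\F_\ell)$ \cite[\S3.3]{Ca85}. For $c\in\sC$, let $\mu_{\uG}(c)$ be the proportion of elements of $W\phi$ with characteristic polynomial $c$. It follows that $\sC(\uG)$ is the support of $\mu_{\uG}$ and that
\begin{equation}\label{mass}
\sum_{\uT\text{ of type }c}|\uT(\F_\ell)|=\mu_{\uG}(c)\,|\uG(\F_\ell)|.
\end{equation}

\begin{lem}\label{springer}
We have $\dim\uG=2\deg\lcm\sC(\uG)-r$.
\end{lem}

\begin{proof}
Choose homogeneous basic invariants for $W$ on $X^*(\uT_0)\otimes\C$ which are eigenvectors of $\phi$, with degrees $d_1,\dots,d_r$ and eigenvalues $\varepsilon_1,\dots,\varepsilon_r$. By Springer's theorem \cite[Lemma 6.1, Theorem 6.2]{Sp74}, for each root of unity $\zeta$ the largest dimension of the $\zeta$-eigenspace of an element of $W\phi$ is the number of $j$ with $\varepsilon_j\zeta^{d_j}=1$. The elements of $W\phi$ have finite order, so they are semisimple. Summing over $\zeta$ shows that $\lcm\sC(\uG)$ has degree $\sum_j d_j$. Finally, $\sum_j(d_j-1)$ is the number of positive roots.
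\end{proof}

The next lemma is a variant of a standard count; compare \cite{JKZ13}.

\begin{lem}\label{count}
Suppose that $\uG\subset\GL_{n,\F_\ell}$ has formal character $R$ and that $G\subset\uG(\F_\ell)$ has index at most $k<\ell$.
\begin{enumerate}[(i)]
\item The group $G$ contains the image $G^+$ of $\uG^{\scn}(\F_\ell)$, and $G/G^+$ is abelian.
\item The number $n!\,\mu_{\uG}(c)$ is an integer.
\item The proportion of elements of $G$ whose characteristic polynomial $P$ is regular with $c(\sigma,P)=c$ is $\mu_{\uG}(c)+O(1/\ell)$. The implied constant depends only on $n$, $m$ and $k$.
\end{enumerate}
\end{lem}

\begin{proof}
By (F2), $G$ contains the normal subgroup $G^+$ of $\uG(\F_\ell)$. For a maximal torus $\uT$, the kernel of the surjection $\uG^{\scn}\rtimes\uT\to\uG$ is isomorphic to a maximal torus of $\uG^{\scn}$. Lang's theorem therefore gives $\uG(\F_\ell)=G^+\uT(\F_\ell)$. This proves (i), and it shows that $G\cap\uT(\F_\ell)$ has index $k':=[\uG(\F_\ell):G]$ in $\uT(\F_\ell)$ for every $\uT$. Part (ii) holds because $W$ acts faithfully on the set of weights, so that $|W|$ divides $n!$.

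Let $a\in I\setminus R$. An element of $\uT(\F_\ell)$ killed by $\chi^a$ lies in the intersection $\uD$ of the kernels of the Galois conjugates of $\chi^a$. These conjugates have the form $\chi^{a'}$ with $a'\in I$. Hence $X^*(\uD)$ is one of boundedly many quotients of $\Z^n$, all of rank less than $r$, and $|\uD(\F_\ell)|=O(\ell^{r-1})$. By Lemma~\ref{regular}(i) and (F1), the number of regular elements in $G\cap\uT(\F_\ell)$ is
$$\bigl(1/k'+O(1/\ell)\bigr)\,|\uT(\F_\ell)|.$$
Sum this over the tori of type $c$, and use Lemma~\ref{regular}(ii) and \eqref{mass}.
\end{proof}

\subsection{Tori over local fields}
A torus over $\Q_\ell$ which splits over an unramified extension has a well-defined type, since all lifts of $\sigma$ act on its characters in the same way. Ramified tori are allowed in the definition of $\sC(\bG)$ for the sake of part (ii) below.

\begin{prop}\label{local}
Let $\bG$ be a reductive group over $\Q_\ell$ which splits over an unramified extension.
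\begin{enumerate}[(i)]
\item If $\bG$ is quasi-split, with reductive model $\cG$ over $\Z_\ell$, then $\sC(\bG)=\sC(\cG_{\F_\ell})$.
\item If $\bG$ is not quasi-split, then some element of $\sC(\bG)$ is not the type of any unramified maximal torus of $\bG$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The scheme of maximal tori of $\cG$ is smooth \cite[Theorem 3.2.6]{Co14}. So every maximal torus of $\cG_{\F_\ell}$ lifts to $\cG$, and $\sC(\cG_{\F_\ell})\subset\sC(\bG)$. Let $\bT_0$ be the generic fiber of one such lift, with $W$ and $\phi$ as in \S\ref{finite}. Any maximal torus $\bT$ of $\bG$ is conjugate to $\bT_0$ over $\overline\Q_\ell$. Under this conjugation, the action of a lift of $\sigma$ on $X^*(\bT)$ becomes an element of $W\phi$. This gives the opposite inclusion.

(ii) Let $\bS$ be a maximal split torus of $\bG$, of dimension $s$. The multiplicity of the root $1$ in the type of an unramified maximal torus is the split rank of that torus, which is at most $s$. We find an element of $\sC(\bG)$ in which this multiplicity exceeds $s$.

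The centralizer $\bM$ of $\bS$ is a Levi subgroup, so it splits over an unramified extension. The group $\bM^{\scn}$ is anisotropic, and it is non-trivial because $\bG$ is not quasi-split. By the classification of anisotropic groups \cite[Theorem 6.5]{PR94}, it has a direct factor $\Res_{F/\Q_\ell}\SL_1(D)$, where $D$ is a central division algebra over $F$ of degree $d\ge2$. The extension $F/\Q_\ell$ is unramified, as inertia fixes the geometric simple factors of $\bM^{\scn}$.

Choose $\pi\in\overline\Q_\ell$ with $\pi^d=\ell$. The field $F'=F(\pi)$ has degree $d$ over $F$, so it embeds in $D$. Its elements of norm one over $F$ define a maximal torus $\bT_1$ of $\Res_{F/\Q_\ell}\SL_1(D)$, and
$$X^*(\bT_1)\otimes\Q\cong\Q[\Hom(F',\overline\Q_\ell)]\big/\Q[\Hom(F,\overline\Q_\ell)].$$
Since $\Q_\ell(\pi)$ is totally ramified, some lift $g$ of $\sigma$ fixes $\pi$. It has one orbit on $\Hom(F,\overline\Q_\ell)$. It has at least two orbits on $\Hom(F',\overline\Q_\ell)$, because the embeddings sending $\pi$ to $\pi$ form a proper non-empty stable subset. Hence $g$ has a non-zero fixed vector in $X^*(\bT_1)\otimes\Q$.

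Let $\bT$ be a maximal torus of $\bM$ containing the image of $\bT_1$. It is a maximal torus of $\bG$, and it contains a torus isogenous to $\bS\times\bT_1$. So the fixed space of $g$ in $X^*(\bT)\otimes\Q$ has dimension at least $s+1$.
\end{proof}

\subsection{Unions of cosets}
The following lemma will produce the field $L$ of Theorem~\ref{types}. Its proof adapts the sunflower argument of Erd\H{o}s and Rado \cite{ER60}.

\begin{lem}\label{cosets}
Let $\Pi$ be a profinite group, and let $U$ be a union of cosets of open normal subgroups of index at most $b$. Then the closure $\overline U$ is open, and $\overline U\setminus U$ has Haar measure zero.
\end{lem}

\begin{proof}
We use induction on $b$. We may assume $U\ne\emptyset$ and $U\ne\Pi$, so that $b\ge2$ and all the subgroups involved are proper. Choose cosets $g_1N_1,g_2N_2,\dots$ from the given family, for as long as possible, subject to
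$$N_j\cdot(N_1\cap\dots\cap N_{j-1})=\Pi.$$
Then $\Pi\to\Pi/N_1\times\dots\times\Pi/N_j$ is surjective, so the complement of the first $j$ cosets has measure at most $(1-1/b)^j$. If the process never stops, $U$ has measure one and is dense, and we are done.

Otherwise let $N$ be the intersection of the chosen subgroups. Every subgroup $N'$ in the family satisfies $N'N\ne\Pi$, so
$$[N:N\cap N']=[N'N:N']\le b/2.$$
For each $g\in\Pi$, the set $g^{-1}U\cap N$ is thus a union of cosets of open normal subgroups of $N$ of index at most $b/2$. Apply the induction hypothesis to these sets, with $g$ running over representatives of $\Pi/N$.
\end{proof}

\section{A criterion for maximality of compact subgroups}

\subsection{Integral models}\label{models}
Let $\bG^{\scn}$ be a simply connected semisimple group over $\Q_\ell$. By Bruhat--Tits theory, every compact subgroup of $\bG^{\scn}(\Q_\ell)$ lies in a maximal compact subgroup $\cH(\Z_\ell)$, where $\cH$ is a smooth affine model of $\bG^{\scn}$ with connected special fiber. This subgroup is hyperspecial when the special fiber is reductive; the fiber is then semisimple and simply connected, and $\bG^{\scn}$ is unramified. See \cite[3.2, 3.4.1, 3.5.2, 3.8.1]{Ti79} or \cite[\S2.4]{HL20}. We also need the following lifting theorem.

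\begin{thm}[Vasiu {\cite[Theorem 1.3]{Va03}}]\label{vasiu}
Let $\ell\ge5$, and let $\cH$ be a simply connected semisimple group scheme over $\Z_\ell$. A closed subgroup of $\cH(\Z_\ell)$ which maps onto $\cH(\F_\ell)$ is equal to $\cH(\Z_\ell)$.
\end{thm}

Together with (F2), this shows that such a group $\cH(\Z_\ell)$ is topologically generated by commutators.

\subsection{Proof of Theorem~\ref{group}}
Throughout, $\ell$ is large in terms of $n$, $R$ and $k$.

\smallskip
\emph{Step 1: the inclusion.} Let $c\in\sC(\uG)$. By Lemma~\ref{count}(ii) and (iii), some element of $G$ has a regular characteristic polynomial $\bar P$ with $c(\sigma,\bar P)=c$. Lift it to $\gamma\in\Gamma$. By Lemma~\ref{regular}, $\gamma$ is regular and $\bT_\gamma$ is unramified of type $c$. Thus every element of $\sC(\uG)$ is the type of an unramified maximal torus of $\bG$. In particular $\sC(\uG)\subset\sC(\bG)$, and $\bG$ splits over an unramified extension.

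\smallskip
\emph{Step 2: composition factors.} The kernel of $\Gamma\to G$ is pro-$\ell$, and that of $\Gamma\to\Gamma^{\sss}$ is abelian. The maps $\Gamma^{\scn}\to\Gamma^{\sss}$ and $\uG^{\scn}(\F_\ell)\to G$ have abelian kernels and normal images with abelian quotients. For the first map this follows from the cohomology sequence of a central isogeny, and for the second from Lemma~\ref{count}(i). Hence
\begin{equation}\label{factors}
\Gamma^{\scn}\text{ and }\uG^{\scn}(\F_\ell)\text{ have the same non-abelian composition factors,}
\end{equation}
counted with multiplicity.

\smallskip
\emph{Step 3: equality implies maximality.} Suppose $\sC(\uG)=\sC(\bG)$. By Step 1 and Proposition~\ref{local}(ii), $\bG$ is unramified. By Proposition~\ref{local}(i) and Lemma~\ref{springer}, $\dim\bG=\dim\uG$. Hypotheses (a) and (b) show that the two centers have the same dimension. So $\bG^{\scn}$ and $\uG^{\scn}$ have the same dimension $d\le n^2$.

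Choose $\cH$ as in \S\ref{models} with $\Gamma^{\scn}\subset\cH(\Z_\ell)$. Let $\uH$ be the reductive quotient of $\cH_{\F_\ell}$, and let $H$ be the image of $\Gamma^{\scn}$ in $\uH(\F_\ell)$. The kernel of $\Gamma^{\scn}\to H$ is pro-$\ell$. By \eqref{factors}, (F1) and (F2),
$$2^{-n}(\ell-1)^d\le|H|\le|\uH(\F_\ell)|\le(\ell+1)^{\dim\uH}.$$
As $\dim\uH\le\dim\cH_{\F_\ell}=d$ and $\ell$ is large, this forces $\dim\uH=d$. Thus $\cH_{\F_\ell}=\uH$, and $\cH(\Z_\ell)$ is hyperspecial. The same inequalities show that $H$ has index less than $\ell$ in $\cH(\F_\ell)$, so $H=\cH(\F_\ell)$ by (F2). Theorem~\ref{vasiu} gives $\Gamma^{\scn}=\cH(\Z_\ell)$.

\smallskip
\emph{Step 4: maximality implies equality.} Suppose $\Gamma^{\scn}=\cH(\Z_\ell)$ is hyperspecial. By \eqref{factors} and (F2), $\cH_{\F_\ell}\cong\uG^{\scn}$. So $\sC(\bG^{\scn})=\sC(\uG^{\scn})$ by Proposition~\ref{local}(i). The connected center of $\bG$ is unramified by Step 1, and multiplication by its type is a bijection $\sC(\bG^{\scn})\to\sC(\bG)$. There is a similar bijection $\sC(\uG^{\scn})\to\sC(\uG)$. The finite sets $\sC(\uG)\subset\sC(\bG)$ therefore have the same size, and they are equal.\qed

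\section{Counting non-maximal Galois actions}

\subsection{Algebraic envelopes and Frobenius polynomials}\label{envelope}
In \S\S\ref{envelope}--\ref{average}, $K$ is a number field. We replace $\rho_\ell$ by $\rho_\ell^{\sss}$, which changes neither $\bG_\ell^{\red}$ nor $\Gamma_\ell^{\scn}$, and we choose bases so that $\Gamma_\ell\subset\GL_n(\Z_\ell)$. Let $G_\ell$ be the image of $\bar\rho_\ell^{\sss}$. The following known results are all that we use about $X$ in these subsections.

\begin{thm}\label{known}
After $K$ is replaced by a finite extension, there exist integers $N,k\ge 1$ and a subgroup $R\subset\Z^n$ such that the following assertions hold.
\begin{enumerate}[(i)]
\item Each $\rho_\ell$ is unramified at the places $v\nmid N\ell$. At such a place, the characteristic polynomial $P_v$ of geometric Frobenius lies in $\Z[t]$ and is independent of $\ell$, and its complex roots have absolute value $q_v^{i/2}$.
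\item Each $\bG_\ell$ is connected reductive, and $\Gamma_\ell$ is open in $\bG_\ell(\Q_\ell)$.
\item For all large $\ell$ there is a connected reductive group $\uG_\ell\subset\GL_{n,\F_\ell}$, the \emph{algebraic envelope}, such that $G_\ell$ is a subgroup of $\uG_\ell(\F_\ell)$ of index at most $k$. The groups $\uG_\ell$ and $\bG_\ell$ have formal character $R$ and the same semisimple rank.
\end{enumerate}
\end{thm}

Part (i) is due to Deligne \cite[3.3.9]{De80}. In (ii), connectedness is due to Serre \cite{Se81a}. Openness is Bogomolov's theorem \cite{Bo80}, which applies because $\rho_\ell$ is Hodge--Tate \cite{Fa88}. Part (iii) is due to Hui \cite{Hu15}, who built on work of Serre and Nori; in this form it is \cite[Theorems 4.1 and 4.2]{HL20}. In particular, Theorem~\ref{group} applies for all large $\ell$.

Fix $m$ and $I$ for $R$ as in \S\ref{formal}. From now on, implied constants may depend on the system and on $\theta$ unless we say otherwise.

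Let $v\nmid N$. If $P_v$ is regular, let $E_v$ be its splitting field over $\Q$, and put
$$D_v:=q_v\Bigl|\prod_{a\in I\setminus I(P_v)}q_v^{imn}(\alpha^a-1)\Bigr|,$$
where $\alpha_1,\dots,\alpha_n$ are the roots of $P_v$. Both $\alpha_j$ and $q_v^i/\alpha_j=\bar\alpha_j$ are algebraic integers, and the product is Galois invariant. So $D_v$ is a positive integer. If $P_v$ is not regular, put $E_v=\Q$ and $D_v=q_v$. In both cases
\begin{equation}\label{height}
[E_v:\Q]\le n!,\qquad\log D_v\ll\log q_v.
\end{equation}

For $c\in\sC$, define a class function on $\Gal_\Q$ and a function of the primes $\ell\nmid q_v$ by
\begin{align*}
\psi_{v,c}(g)&:=\begin{cases}1&\text{if $P_v$ is regular and $c(g,P_v)=c$,}\\0&\text{otherwise,}\end{cases}\\
e_{v,c}(\ell)&:=\begin{cases}1&\text{if $P_v\bmod\ell$ is regular and $c(\sigma,P_v\bmod\ell)=c$,}\\0&\text{otherwise.}\end{cases}
\end{align*}
The function $\psi_{v,c}$ factors through $\Gal(E_v/\Q)$. By the argument of Lemma~\ref{regular}(iii), every prime $\ell\nmid D_v$ is unramified in $E_v$ and satisfies
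\begin{equation}\label{switch}
e_{v,c}(\ell)=\psi_{v,c}(\Fr_\ell).
\end{equation}
For fixed $\ell$, the left side depends only on the Frobenius class of $v$ in $G_\ell$. For fixed $v$, the right side depends only on the Frobenius class of $\ell$ in $\Gal(E_v/\Q)$. This is what allows us to use the Chebotarev theorem in both variables.

\subsection{The sets $\sC_\tau$}
For $c\in\sC$, put
$$U_c:=\{g\in\Gal_\Q\mid\psi_{v,c}(g)=1\text{ for some }v\nmid N\},$$
and let $A_c$ be the closure of $U_c$. Both sets are stable under conjugation. By \eqref{height} and Lemma~\ref{cosets}, $A_c$ is open and $A_c\setminus U_c$ has measure zero. As $\sC$ is finite, there is a finite Galois extension $L/\Q$ such that every $A_c$ is a union of cosets of $\Gal_L$. We also regard $A_c$ as a subset of $\Gal(L/\Q)$. For a conjugacy class $\tau$ of this group, put
$$\sC_\tau:=\{c\in\sC\mid\tau\subset A_c\}.$$
Fix $\ell_0$ so large that every prime $\ell\ge\ell_0$ is unramified in $L$ and satisfies the conclusions of Theorem~\ref{known}(iii), Lemma~\ref{count} and Theorem~\ref{group}.

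\begin{prop}\label{inclusions}
The inclusions \eqref{sandwich} hold for all $\ell\ge\ell_0$.
\end{prop}

\begin{proof}
The first inclusion is part of Theorem~\ref{group}. For the second, let $c\in\sC(\bG_\ell)$ come from a maximal torus $\bT$ and a lift $g$ of $\sigma$. Let $\bT'\subset\bT$ be the dense open subvariety of regular elements. Since $\Gamma_\ell\cap\bT(\Q_\ell)$ is open in $\bT(\Q_\ell)$, it meets $\bT'(\Q_\ell)$. The conjugation map
$$\bG_\ell(\Q_\ell)\times\bT'(\Q_\ell)\to\bG_\ell(\Q_\ell)$$
is a submersion, because no root takes the value $1$ on $\bT'$. Its image therefore meets $\Gamma_\ell$ in a non-empty open set. By the Chebotarev density theorem, this set contains the image of a geometric Frobenius element at some $v\nmid N\ell$. By Lemma~\ref{regular}(ii), $P_v$ is regular and $\Lambda(P_v)\cong X^*(\bT)$ as $\Gal_{\Q_\ell}$-modules. Viewing $\Gal_{\Q_\ell}$ as a decomposition group in $\Gal_\Q$, we get $g\in U_c\subset A_c$. The restriction of $g$ to $L$ lies in the class $\Fr_\ell$, so $c\in\sC_{\Fr_\ell}$.
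\end{proof}

It remains to bound, for each $c\in\sC$, the set of primes
$$\sE_c:=\{\ell\ge\ell_0\mid c\in\sC_{\Fr_\ell}\setminus\sC(\uG_\ell)\}.$$

\begin{prop}\label{zero}
The set $\sE_c$ has natural density zero among the primes.
\end{prop}

\begin{proof}
Let $\epsilon>0$. There is a finite set $\Sigma$ of places such that
$$U:=\{g\in\Gal_\Q\mid\psi_{v,c}(g)=1\text{ for some }v\in\Sigma\}$$
covers $A_c$ up to a set of measure less than $\epsilon$. Suppose that $\ell\ge\ell_0$ divides no $D_v$ with $v\in\Sigma$, and that $\Fr_\ell$ lies in $U$. By \eqref{switch}, $e_{v,c}(\ell)=1$ for some $v$. Lemma~\ref{regular}(ii), applied to $\uG_\ell$, then gives $c\in\sC(\uG_\ell)$. So all but finitely many $\ell\in\sE_c$ have Frobenius in the open and closed set $A_c\setminus U$. By the Chebotarev density theorem, $\sE_c$ has upper density less than $\epsilon$.
\end{proof}

\subsection{A smoothed Chebotarev theorem}
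Fix a smooth function $h$ which is positive on $(1,2)$, zero elsewhere, and has integral $1$. The next lemma is the standard argument of Lagarias and Odlyzko \cite{LO77}, with a smooth weight and with $\theta$ in place of $1/2$.

\begin{lem}\label{cheb}
Let $\theta$ be admissible, $E/F$ a Galois extension of number fields with group $H$, and $C\subset H$ a union of conjugacy classes. For $x\ge2$,
$$\sum_{\substack{v\text{ unramified in }E\\ \Fr_v\subset C}}h(q_v/x)\log q_v=\frac{|C|}{|H|}\,x+O\bigl(x^\theta\log(2d_E)\bigr),$$
where $v$ runs over finite places of $F$ and the implied constant depends only on $h$.
\end{lem}

\begin{proof}
Put $\lambda=\log(2d_E)$. Minkowski's bound gives $[E:\Q]\ll\lambda$. For a class function $\psi$ on $H$, put
$$\Psi(\psi)=\sum_v\sum_{j\ge1}\psi(\Fr_v^j)\,h(q_v^j/x)\log q_v,$$
where $\psi(\Fr_v^j)$ is averaged over inertia if $v$ is ramified. The terms of $\Psi(1_C)$ with $j\ge2$ or with $v$ ramified contribute $O(x^{1/2}\lambda)$. So it suffices to prove, for the conjugacy class $C$ of a single element $g$, that
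\begin{equation}\label{oneclass}
\Psi(1_C)=\frac{|C|}{|H|}\bigl(x+O(x^\theta\lambda)\bigr).
\end{equation}

We have $1_C=\frac{|C|}{|H|}\sum_\chi\bar\chi(g)\Ind\chi$, where $\chi$ runs over the characters of $\langle g\rangle$. Let $F'$ be the fixed field of $g$. The functions $L(s,\Ind\chi)$ are Hecke $L$-functions over $F'$. They are holomorphic for $s\ne1$ and their product is $\zeta_E$, so their non-trivial zeros together are those of $\zeta_E$. Let $\tilde h(s)=\int h(u)u^{s-1}\,du$. Mellin inversion and a shift of the contour to $\Rea s=-1/2$ give
$$\Psi(\Ind\chi)=1_{\chi=1}\,x-\sum_\rho\tilde h(\rho)x^\rho+O\bigl(\log(d_{F'}\,\mathrm{N}\mathfrak f_\chi)+[F':\Q]\bigr),$$
where $\rho$ runs over the non-trivial zeros of $L(s,\Ind\chi)$ and $\mathfrak f_\chi$ is the conductor. By the conductor-discriminant formula, the error terms add up to $O(\lambda)$. The function $\zeta_E$ has $O(\lambda\log(|y|+2))$ non-trivial zeros with imaginary part in $[y,y+1]$ \cite[Lemma 5.4]{LO77}. Each satisfies $|x^\rho|\le x^\theta$ and $\tilde h(\rho)\ll(1+|\rho|)^{-2}$. This proves \eqref{oneclass}.
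\end{proof}

Replacing $C$ by $C^{-1}$ shows that the lemma also holds for geometric Frobenius. We combine it with the following discriminant bound \cite[Proposition 5]{Se81b}. If $E/F$ is Galois and unramified at the places not dividing a positive integer $D$, then
\begin{equation}\label{disc}
\log d_E\le[E:F]\log d_F+[E:\Q]\log\bigl(D\,[E:F]\bigr).
\end{equation}

\subsection{Proof of Theorem~\ref{types}}\label{average}
By Proposition~\ref{inclusions} and the finiteness of $\sC$, it suffices to show that $\sE_c$ has $O(x^\theta)$ elements up to $x$. Fix $c$, and write $\psi_v$, $e_v$ and $A$ for $\psi_{v,c}$, $e_{v,c}$ and $A_c$. Put
$$s(x):=\frac1x\sum_{\ell\in\sE_c}h(\ell/x)\log\ell,\qquad B:=\frac{n^2+2}{1-\theta}+[K:\Q].$$
The heart of the proof is the following estimate.

\begin{prop}\label{key}
There is a real-valued function $J$ such that for all large $x$ and all $V\ge x^B$,
$$s(x)=J(V)+O(x^{\theta-1}\log V).$$
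\end{prop}

\begin{proof}
Define a probability measure on the finite places of $K$ by
$$\omega_V(v):=\frac{h(q_v/V)\log q_v}{\sum_w h(q_w/V)\log q_w}.$$
By Lemma~\ref{cheb}, the denominator is $V+O(V^\theta)$. For large $x$ we have $V\ge(2x)^{[K:\Q]}$, so the places in the support of $\omega_V$ divide neither $N$ nor any prime $\ell\le2x$.

\smallskip
\emph{Step 1: the average over $v$.} Let $x\le\ell\le2x$, and let $K_\ell/K$ be the extension cut out by $\bar\rho_\ell^{\sss}$. Its group is $G_\ell$, of order at most $\ell^{n^2}$, and it is unramified outside $N\ell$. By \eqref{disc}, $\log(2d_{K_\ell})\ll x^{n^2+1}$. Apply Lemma~\ref{cheb} to the subset of $G_\ell$ counted in Lemma~\ref{count}(iii). Since $V^{\theta-1}x^{n^2+1}\le1/x$, we obtain
\begin{equation}\label{rows}
\sum_v\omega_V(v)e_v(\ell)=\mu_{\uG_\ell}(c)+O(1/x).
\end{equation}

\smallskip
\emph{Step 2: detecting $\sE_c$.} Consider the polynomial
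$$Q(y):=\prod_{j=1}^{n!}\Bigl(1-\frac{n!\,y}{j}\Bigr)=\sum_{j=0}^{n!}b_jy^j.$$
By Lemma~\ref{count}(ii), $Q(\mu_{\uG_\ell}(c))$ equals $1$ if $c\notin\sC(\uG_\ell)$ and $0$ otherwise. As $Q$ is Lipschitz on $[0,1]$, equation \eqref{rows} gives
$$1_{\sE_c}(\ell)=1_A(\Fr_\ell)\,Q\Bigl(\sum_v\omega_V(v)e_v(\ell)\Bigr)+O(1/x).$$
Multiply by $h(\ell/x)\log\ell$, sum over $\ell$, and expand $Q$. This yields
\begin{equation}\label{expand}
x\,s(x)=\sum_{j=0}^{n!}b_j\sum_{v_1,\dots,v_j}\omega_V(v_1)\cdots\omega_V(v_j)\,T(v_1,\dots,v_j)+O(1),
\end{equation}
where
$$T(v_1,\dots,v_j):=\sum_\ell1_A(\Fr_\ell)\,e_{v_1}(\ell)\cdots e_{v_j}(\ell)\,h(\ell/x)\log\ell.$$

\smallskip
\emph{Step 3: the sum over $\ell$.} Fix $j\le n!$ and places $v_1,\dots,v_j$ in the support of $\omega_V$, not necessarily distinct. Put
$$E=LE_{v_1}\cdots E_{v_j},\qquad D=d_LD_{v_1}\cdots D_{v_j}.$$
The field $E$ is Galois over $\Q$, of bounded degree, and unramified outside $D$. By \eqref{height} and \eqref{disc}, both $\log D$ and $\log(2d_E)$ are $O(\log V)$. The primes dividing $D$ have total weight $\sum_{\ell\mid D}h(\ell/x)\log\ell=O(\log V)$. At every other prime, \eqref{switch} allows us to replace each $e_v(\ell)$ by $\psi_v(\Fr_\ell)$. Now $1_A\psi_{v_1}\cdots\psi_{v_j}$ is the indicator function of a union of conjugacy classes of $\Gal(E/\Q)$. So Lemma~\ref{cheb} gives
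$$T(v_1,\dots,v_j)=x\int_A\psi_{v_1}(g)\cdots\psi_{v_j}(g)\,dg+O(x^\theta\log V),$$
uniformly in the places, where $dg$ is the Haar probability measure on $\Gal_\Q$. Substituting in \eqref{expand} proves the proposition with
$$J(V):=\int_AQ\Bigl(\sum_v\omega_V(v)\psi_v(g)\Bigr)\,dg,$$
which does not depend on $x$.
\end{proof}

Apply Proposition~\ref{key} to $x$ and to $x^2$, with the same value $V=x^{2B}$. The main terms cancel, so for all large $x$,
$$s(x)-s(x^2)=O(x^{\theta-1}\log x).$$
By Proposition~\ref{zero}, $s(y)\to0$ as $y\to\infty$. Since $\theta<1$, it follows that
$$s(x)=\sum_{j\ge0}\bigl(s(x^{2^j})-s(x^{2^{j+1}})\bigr)\ll\sum_{j\ge0}2^jx^{2^j(\theta-1)}\log x\ll x^{\theta-1}\log x.$$
The function $h$ is non-negative, and it is bounded away from zero on $[5/4,7/4]$. Hence $\sE_c$ has $O(x^\theta)$ elements in $[5x/4,7x/4]$. Summing over a geometric progression of values of $x$ completes the proof of Theorem~\ref{types}.\qed

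\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{star}}
Call $\ell$ \emph{good} if $\Gamma_\ell^{\scn}$ is hyperspecial and $\bG_\ell^{\red}$ is unramified. A finite extension of $K$ leaves $\bG_\ell^\circ$ unchanged and replaces the compact group $\Gamma_\ell^{\scn}$ by a subgroup. Hyperspecial subgroups are maximal compact, so a prime which is good over the extension is good over $K$. We may therefore enlarge $K$ freely.

If $K$ is a number field, Theorems~\ref{types} and~\ref{group} show that all but $O(x^\theta)$ primes $\ell\le x$ are good. The general case follows from this and the next proposition. The exponent $7/8$ comes from Theorem~\ref{liu}.

\begin{prop}
Let $K$ be finitely generated over $\Q$. There is a proper smooth variety $X_0$ over a number field such that every sufficiently large prime which is good for $X_0$ in degree $i$ is good for $X$ in degree $i$.
\end{prop}

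\begin{proof}
Spread $X$ out to a proper smooth family over a smooth geometrically connected variety $S$, defined over a number field $K_0\subset\C$ and having function field $K$. Enlarging $K_0$, choose $z\in S(K_0)$, and let $X_0$ be the fiber at $z$. Write $\Gamma_{\ell,0}$ and $\bG_{\ell,0}$ for the groups attached to $X_0$. Let $\Delta$ be the image of $\pi_1(S(\C),z)$ acting on $H^i(X_0(\C),\Q)$, and let $\bM$ be its Zariski closure over $\Q$. After passing to a finite \'etale cover of $S$ and enlarging $K_0$ again, we may assume that $\bM$ and all the $\bG_{\ell,0}$ are connected. The group $\bM$ is semisimple \cite[4.2.9]{De71}.

The representation $\rho_\ell$ factors through $\pi_1(S)=\pi_1(S_{\overline K_0})\rtimes\Gal_{K_0}$. So the closure $\overline\Delta$ of $\Delta$ is normal in $\Gamma_\ell$, and $\Gamma_\ell=\overline\Delta\,\Gamma_{\ell,0}$. Likewise $\bM_{\Q_\ell}$ is normal in $\bG_\ell=\bM_{\Q_\ell}\bG_{\ell,0}$. Hence
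$$\bG_\ell^{\scn}=\bM^{\scn}_{\Q_\ell}\times\bN,\qquad\bN:=(\bG_\ell/\bM_{\Q_\ell})^{\scn}.$$

Consider the first factor. The group $\Delta$ is finitely generated, and the cokernel of $\bM^{\scn}(\Q)\to\bM(\Q)$ is abelian of finite exponent. So the preimage of $\Delta$ in $\bM^{\scn}(\Q)$ is finitely generated and Zariski dense. By strong approximation for such subgroups \cite{MVW84}, \cite[\S5]{No87}, its closure in $\bM^{\scn}(\Q_\ell)$ is a hyperspecial subgroup $\Omega_1$ for all large $\ell$. We have $\Omega_1\times1\subset\Gamma_\ell^{\scn}$.

Now let $\ell$ be large and good for $X_0$. The surjection $\bG_{\ell,0}\to\bG_\ell/\bM_{\Q_\ell}$ identifies $\bN$ with a direct factor of $\bG_{\ell,0}^{\scn}$. The projection $\Omega_2$ of $\Gamma_{\ell,0}^{\scn}$ to $\bN(\Q_\ell)$ is hyperspecial, and its image in the adjoint group $\bN^{\ad}(\Q_\ell)$ lies in the image of $\Gamma_\ell^{\sss}$. The commutator map of $\bG_\ell^{\scn}$ factors through $\bG_\ell^{\sss}\times\bG_\ell^{\sss}$ and sends $\Gamma_\ell^{\sss}\times\Gamma_\ell^{\sss}$ into $\Gamma_\ell^{\scn}$. The $\bN$-component of such a commutator depends only on the images of the two arguments in $\bN^{\ad}$. So the projection of $\Gamma_\ell^{\scn}$ to $\bN(\Q_\ell)$ contains all commutators of elements of $\Omega_2$. Being closed, it contains $\Omega_2$, by the remark after Theorem~\ref{vasiu}.

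The two projections of $\Gamma_\ell^{\scn}$ are compact, so by maximality they equal $\Omega_1$ and $\Omega_2$. As $\Omega_1\times1\subset\Gamma_\ell^{\scn}$, the group $\Gamma_\ell^{\scn}=\Omega_1\times\Omega_2$ is hyperspecial, and $\bG_\ell^{\scn}$ is unramified. Finally, since $\bM$ is semisimple, the largest torus quotient of $\bG_\ell$ is a quotient of $\bG_{\ell,0}^{\red}$. It is therefore unramified, and hence so is $\bG_\ell^{\red}$.
\end{proof}

This proves Theorem~\ref{main}. In the setting of Corollary~\ref{star}, every sufficiently large good prime satisfies $(\ast)$ by \cite[Theorem 1.2]{HL20}, which is proved there one prime at a time. This gives (i). Assertion (ii) is equivalent to $(\ast)$ by \cite[Corollary 2.16]{HL20}.\qed

\end{document}
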